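\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem \ref{thm:superstable}}
\newtheorem*{theoremB}{Theorem \ref{thm:spectrum}}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{K}_{S\text{-}\mathbf{Act}_p}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cardS}{\operatorname{card}(S)}

\title{Counting Galois Types of Acts with Pure Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigert, Herden, and Mazari-Armida proved that the acts over a monoid $S$, ordered by purity, form a stable class exactly when the principal left ideals of $S$ form a chain, and a superstable class exactly when, in addition, all left ideals are finitely generated. We give a short, self-contained proof by counting isomorphism types of small extensions. The same count determines the stability cardinals $\lambda\geq 2^{\cardS+\aleph_0}$ in ZFC, which answers a question of those authors. Their Baer-like criterion for pure injectivity follows from our main lemma and Zorn's Lemma.
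\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Shelah's abstract elementary classes (AECs) \cite{Sh87} make it possible to count types in a class of algebraic structures with a chosen notion of embedding. The count often detects chain conditions. For acts over a monoid $S$, that is, sets on which $S$ operates, two such conditions are relevant. The monoid is \emph{LO} if its principal left ideals are linearly ordered by inclusion, and \emph{weakly noetherian} if each of its left ideals is finitely generated.

Mustafin \cite{Mu} showed that all complete first-order theories of $S$-acts are stable precisely when $S$ is LO, and superstable precisely when $S$ satisfies both conditions. Mazari-Armida and Rosick\'y \cite{MR} treated the AEC of acts with arbitrary embeddings. It is stable in $\lambda\geq2^{\cardS+\aleph_0}$ if and only if $\lambda^{<\gamma(S)}=\lambda$, where $\gamma(S)$ is the least infinite strict bound on the number of generators that a left ideal requires.

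Feigert, Herden, and Mazari-Armida \cite{FHM} recently obtained the analogues of Mustafin's theorems for the AEC $\K$ of acts with pure embeddings. Their proof of superstability starts from the stable independence relation of Cox et al.\ \cite{CFKMR} and the uniqueness of non-forking extensions \cite{LRV}. It then proceeds by induction on cardinals, using the stability transfers of \cite{BKV,Va}. For the converse, they identify Galois types with pp-types, apply first-order stability theory to an order property found by Mustafin, and invoke the theorem of \cite{MR}. They also describe the stability spectrum, under a hypothesis on cardinal arithmetic. Set-theoretic approaches to stability appear in \cite{Cox,BM}. In particular, \cite[Theorem 1.1]{Cox} covers classes of acts with pure embeddings over LO monoids, but only in cardinals with $\lambda^{\cardS+\aleph_0}=\lambda$, which is not enough for superstability.

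Here we count the types directly. Suppose that $S$ is LO, $M$ is pure in $N$, and $a\in N$. We find a small subact $B$ containing $a$ such that $M\cup B$ is pure in $N$ and $B$ meets $M$ only in $Sa\cap M$. The type of $a$ is then determined by the isomorphism type of $(B,a)$ and by the way $B$ is attached to $M$. The attachment is a homomorphism from a left ideal to $M$, so it is specified by fewer than $\gamma(S)$ values. The lower bounds come from two explicit families of functions on $S$. Beyond the definitions, the argument needs only the Downward L\"owenheim--Skolem Theorem and elementary cardinal arithmetic. It uses no independence relation, amalgamation, tameness, or stability transfer.

Several ingredients have earlier sources. The decomposition of $N$ is a form of Mustafin's connected components, as used in \cite{CFKMR,FHM}, and the attaching homomorphism is the one in Fountain and Gould's description of types \cite{FG}. Our contribution is the choice of $B$, which makes this kind of count work for pure embeddings. More precise attributions accompany the proofs.

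\subsection*{Summary of Paper}
Section \ref{sec:prelims} contains the definitions and two elementary lemmata. In Section \ref{sec:stability}, we count types, show that $\K$ is stable exactly when $S$ is LO (Theorem \ref{thm:stable}), and prove the main theorem of \cite{FHM}.

\begin{theoremA}
A monoid $S$ is LO and weakly noetherian if and only if $\K$ is superstable.
\end{theoremA}

The same estimates remove the set-theoretic hypothesis from the spectrum theorem, answering \cite[Question 3.20]{FHM}.

\begin{theoremB}
For every monoid $S$ and every $\lambda\geq 2^{\cardS+\aleph_0}$, the class $\K$ is stable in $\lambda$ if and only if $S$ is LO and $\lambda^{<\gamma(S)}=\lambda$.
\end{theoremB}

In Section \ref{sec:injectivity}, we derive the Baer-like criterion of \cite{FHM} from the existence of $B$. We do not revisit the results of that paper on joint embedding and limit models.

\section{Preliminaries and Basic Results}\label{sec:prelims}

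Throughout, $S$ is a monoid and
\[
\kappa=\cardS+\aleph_0.
\]
Our conventions agree with \cite{FHM}. General references are \cite{KKM} for acts and \cite{Bal} for AECs.

\subsection{Acts}

An \emph{act} is a non-empty set $A$ with a map $S\times A\to A$ satisfying $1a=a$ and $s(ta)=(st)a$. We regard it as a structure with one unary operation for each $s\in S$, and write $A\leq B$ if $A$ is a subact of $B$. Since the operations are unary, the union of two subacts is a subact, and homomorphisms on two subacts that agree on the intersection combine to a homomorphism on the union.

A \emph{left ideal} is a possibly empty set $I\subseteq S$ with $SI\subseteq I$. It is \emph{generated} by $T$ if $I=ST$. Let $\gamma(S)$ be the least infinite cardinal such that each left ideal has a generating set of size less than $\gamma(S)$. Thus $\gamma(S)\leq\kappa^+$, and $S$ is weakly noetherian exactly when $\gamma(S)=\aleph_0$. In terms of elements, $S$ is LO when any $s,t\in S$ satisfy $s\in St$ or $t\in Ss$.

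Our examples will lie in the \emph{cofree act} $F(V)$ on a non-empty set $V$. It consists of all functions $e:S\to V$, with the action $(se)(u)=e(us)$. Directly from this formula,
\begin{equation}\label{eq:cofree}
(se)(1)=e(s),\qquad \ran(se)\subseteq\ran(e),\qquad\text{and}\qquad se=se'\iff e\upharpoonright Ss=e'\upharpoonright Ss.
\end{equation}

A \emph{system over $A$} is a finite set of equations of the forms $sx=ty$ and $sx=c$, where $x,y$ are variables, $s,t\in S$, and $c\in A$. A subact $A\leq B$ is \emph{pure}, written $A\leq_p B$, if each system over $A$ that is solvable in $B$ is solvable in $A$. Equivalently, tuples from $A$ satisfy the same \emph{pp-formulas} (existentially quantified finite conjunctions of equations) in $A$ as in $B$. A \emph{pure embedding} is an isomorphism onto a pure subact.

The first two parts of the next fact are immediate from the definition. The third follows from the Downward L\"owenheim--Skolem Theorem, because elementary substructures are pure.

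\begin{fact}\label{fact:purity}\
\begin{enumerate}
\item If $A\leq_p B\leq_p C$, then $A\leq_p C$.
\item If $A\leq B\leq C$ and $A\leq_p C$, then $A\leq_p B$.
\item If $\lambda\geq\kappa$ and $X$ is a subset of an act $N$ with $|X|\leq\lambda$, then $X$ is contained in some $M\leq_p N$ with $|M|=\min\{\lambda,|N|\}$.
\end{enumerate}
\end{fact}

Pushouts preserve pure embeddings \cite[Proposition 15]{AR}. We need only the following easy case.

\begin{lemma}\label{lem:union}
Let $A$ and $B$ be subacts of a common act. If $A\cap B\leq_p B$, then $A\leq_p A\cup B$.
\end{lemma}

\begin{proof}
Fix a system $\Sigma$ over $A$ and a solution in $A\cup B$. Replace each variable whose value lies in $A$ by that value, evaluate the constant terms, and discard the (true) equations in which no variable remains. The result is a system $\Sigma'$ over $A$ with a solution in $B$. Each constant $c$ of $\Sigma'$ occurs in an equation $sx=c$, so it also lies in $B$. Hence $\Sigma'$ is a system over $A\cap B$, and by purity it has a solution there. Together with the substituted values, this solves $\Sigma$ in $A$.
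\end{proof}

\subsection{Abstract Elementary Classes}

We write $\K$ for the class of acts ordered by $\leq_p$. It is an AEC with L\"owenheim--Skolem number $\kappa$, and the general definitions specialize to it as follows.

\begin{definition}
Fix an act $M$, and consider pairs $(a,N)$ with $M\leq_p N$ and $a\in N$. Relate $(a_1,N_1)$ to $(a_2,N_2)$ if there are pure embeddings $f_i:N_i\to N$ into a common act that fix $M$ pointwise and satisfy $f_1(a_1)=f_2(a_2)$. The \emph{Galois type} $\gtp(a/M;N)$ is the class of $(a,N)$ under the transitive closure of this relation, and $\gS(M)$ is the collection of these types.

For $\lambda\geq\kappa$, the class $\K$ is \emph{stable in $\lambda$} if $|\gS(M)|\leq\lambda$ whenever $|M|=\lambda$. It is \emph{stable} if this holds for some $\lambda\geq\kappa$, and \emph{superstable} if it holds for all sufficiently large $\lambda$.
\end{definition}

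In particular, if $M\leq_p N$ and $f:N\to N'$ is a pure embedding fixing $M$ pointwise, then
\begin{equation}\label{eq:invariance}
\gtp(a/M;N)=\gtp(f(a)/M;N')\qquad\text{for all }a\in N.
\end{equation}
This is our only tool for proving that types are equal. To tell types apart, we use the \emph{pp-type} of $a\in N$ over $X\subseteq N$, which is the set of pp-formulas with parameters in $X$ that $a$ satisfies in $N$.

\begin{lemma}\label{lem:test}
Let $\lambda\geq\kappa$. If the elements of an act $N$ have more than $\lambda$ pp-types over a set $X\subseteq N$ with $|X|\leq\lambda$, then $\K$ is not stable in $\lambda$.
\end{lemma}

\begin{proof}
Since $|N|>\lambda$, Fact \ref{fact:purity}(3) gives $M\leq_p N$ of size $\lambda$ containing $X$. Pure embeddings preserve and reflect pp-formulas, so elements with the same Galois type over $M$ have the same pp-type over $X$. Hence $|\gS(M)|>\lambda$.
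\end{proof}

\section{Stability Cardinals}\label{sec:stability}

Subsection \ref{sub:stable} bounds the number of types when $S$ is LO and proves instability when it is not. Subsection \ref{sub:superstable} produces many types from an ideal that needs many generators, which completes the proof of the main theorem. In Subsection \ref{sub:spectrum}, we read off the spectrum.

\subsection{Characterization of Stability}\label{sub:stable}

The following is our main lemma.

\begin{lemma}\label{lem:small}
Let $S$ be LO, $M\leq_p N$, and $a\in N$. There is a subact $B\leq N$ containing $a$ such that
\[
|B|\leq\kappa,\qquad B\cap M=Sa\cap M,\qquad\text{and}\qquad M\cup B\leq_p N.
\]
\end{lemma}

\begin{proof}
Put
\[
C=\{b\in N\mid Sb\cap Sa\not\subseteq M\},\qquad D=Sa\cup C,\qquad E=N\setminus C.
\]
The set $E$ contains $M$, and it is a subact because $S(sb)\subseteq Sb$. To see that $D$ is a subact, let $b\in C$ and $s\in S$, and choose $t\in S$ with $tb\in Sa\setminus M$. If $s\in St$, then $sb\in S(tb)\subseteq Sa$. Otherwise $t\in Ss$, so $tb\in S(sb)$ and $sb\in C$.

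Since $Sa\setminus M\subseteq C$ and $C\cap M=\varnothing$, we have
\[
D\cap E=D\cap M=Sa\cap M.
\]
By Fact \ref{fact:purity}(3), choose $B\leq_p D$ with $a\in B$ and $|B|\leq\kappa$. From $Sa\subseteq B\subseteq D$ we get $B\cap M=Sa\cap M$. Moreover,
\[
(M\cup B)\cap D=B\leq_p D\qquad\text{and}\qquad (M\cup D)\cap E=M\leq_p E,
\]
where the last relation is Fact \ref{fact:purity}(2). Two applications of Lemma \ref{lem:union} now give
\[
M\cup B\leq_p M\cup D\leq_p M\cup D\cup E=N.\qedhere
\]
\end{proof}

\begin{remark}
For $a\notin M$, the set $C$ is the connected component of $a$ outside $M$ in the sense of \cite{Mu}. Components over LO monoids are analyzed in \cite[Lemma 4.6]{CFKMR}, and $M\cup D\leq_p N$ is an instance of \cite[Lemma 3.9]{FHM}. The additional step is to apply L\"owenheim--Skolem inside $D$. This makes the extension small without enlarging its intersection with $M$.
\end{remark}

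\begin{lemma}\label{lem:count}
If $S$ is LO and $M$ is an act of size $\lambda\geq\kappa$, then
\[
|\gS(M)|\leq 2^\kappa\cdot\lambda^{<\gamma(S)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small} and \eqref{eq:invariance}, each $p\in\gS(M)$ can be written as $\gtp(a_p/M;M\cup B_p)$, where $B_p$ is a subact containing $a_p$, $|B_p|\leq\kappa$, and $B_p\cap M=Sa_p\cap M$. On the left ideal $I_p=\{s\in S\mid sa_p\in M\}$, define $h_p:I_p\to M$ by $h_p(s)=sa_p$. Thus $\ran(h_p)=B_p\cap M$.

We claim that $h_p$ and the isomorphism type of the pointed act $(B_p,a_p)$ determine $p$. Suppose that $h_p=h_q$ and that $f:B_p\to B_q$ is an isomorphism with $f(a_p)=a_q$. For $s\in I_p$, we have $f(h_p(s))=sa_q=h_p(s)$. So $f$ is the identity on $B_p\cap M=B_q\cap M$, and it maps $B_p\setminus M$ bijectively onto $B_q\setminus M$. Therefore $\id_M\cup f:M\cup B_p\to M\cup B_q$ is an isomorphism, and $p=q$ by \eqref{eq:invariance}.

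There are at most $2^\kappa$ isomorphism types of pointed acts of size at most $\kappa$, since the action can be coded by a subset of $S\times\kappa\times\kappa$. The map $h_p$, including its domain, is determined by its restriction to a generating set of $I_p$ of size less than $\gamma(S)$. That restriction is a subset of $S\times M$ of size less than $\gamma(S)$, so there are at most $\lambda^{<\gamma(S)}$ possibilities for it.
\end{proof}

\begin{remark}
Fountain and Gould \cite{FG} describe types in existentially closed acts by an ideal, a congruence, and a homomorphism. Above, $(B_p,a_p)$ takes the place of the congruence, which records only $(Sa_p,a_p)$. Extending an isomorphism by the identity on the base is also how uniqueness of non-forking extensions is proved for ordinary embeddings in \cite[Section 3.1]{MR}.
\end{remark}

For the converse we use the formula of \cite[Lemma 3.5]{Mu}, as in \cite[Lemma 3.5]{FHM}. Those proofs make it define a linear order. We make it define set membership, which exhibits the types at once.

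\begin{lemma}\label{lem:notLO}
If $S$ is not LO, then $\K$ is not stable in any $\lambda\geq\kappa$.
\end{lemma}

\begin{proof}
Choose $s,t\in S$ with $s\notin St$ and $t\notin Ss$. Let $V$ be the disjoint union of $\lambda$, $\mathcal P(\lambda)$, and a point $*$. For $\alpha<\lambda$ and non-empty $Y\subseteq\lambda$, let $e_{\alpha,Y}\in F(V)$ send $s$ to $\alpha$, $t$ to $Y$, and everything else to $*$. By \eqref{eq:cofree}, the element $b_\alpha=se_{\alpha,Y}$ does not depend on $Y$, and $c_Y=te_{\alpha,Y}$ does not depend on $\alpha$. All these elements lie in the subact
\[
N=\bigcup\{Se_{\alpha,Y}\mid \alpha\in Y\subseteq\lambda\}.
\]
We claim that
\[
N\models\exists z\,(sz=b_\alpha\wedge tz=c_Y)\iff\alpha\in Y.
\]
If $\alpha\in Y$, then $e_{\alpha,Y}$ is a witness. Conversely, let $z\in Se_{\beta,Z}$ be a witness, where $\beta\in Z$. Evaluating the two equations at $1$ gives $z(s)=\alpha$ and $z(t)=Y$. As $\ran(z)\subseteq\{\beta,Z,*\}$ and the three parts of $V$ are disjoint, we get $\alpha=\beta$ and $Y=Z$. Hence $\alpha\in Y$.

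The elements $c_Y$ thus have $2^\lambda$ pp-types over $\{b_\alpha\mid\alpha<\lambda\}$, and Lemma \ref{lem:test} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{FHM}}]\label{thm:stable}
A monoid $S$ is LO if and only if $\K$ is stable.
\end{theorem}

\begin{proof}
If $S$ is LO, then Lemma \ref{lem:count} gives stability in $2^\kappa$, since $(2^\kappa)^{<\gamma(S)}\leq(2^\kappa)^\kappa=2^\kappa$. The converse is Lemma \ref{lem:notLO}.
\end{proof}

\subsection{Characterization of Superstability}\label{sub:superstable}

The second lower bound is the familiar count of branches through a tree (see \cite[Chapter III]{Sh90}), carried out in a cofree act. Its counterpart for ordinary embeddings is one direction of \cite[Theorem 3.1]{MR}.

\begin{lemma}\label{lem:tree}
If $\lambda\geq\kappa$ and $\lambda^{<\gamma(S)}>\lambda$, then $\K$ is not stable in $\lambda$.
\end{lemma}

\begin{proof}
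Let $\mu$ be the least cardinal with $\lambda^\mu>\lambda$. Then $\aleph_0\leq\mu\leq\lambda$ and $\mu<\gamma(S)$, so some left ideal $I$ is not generated by fewer than $\mu$ elements. Recursively choose
\[
s_i\in I\setminus\bigcup_{j<i}Ss_j\qquad(i<\mu).
\]
These elements are distinct. For $\eta:\mu\to\lambda$, let $e_\eta\in F(\lambda)$ send each $s_i$ to $\eta(i)$ and everything else to $0$. Since $Ss_i$ contains no $s_j$ with $j>i$, \eqref{eq:cofree} shows that $s_ie_\eta$ depends only on $\eta\upharpoonright(i+1)$. Hence the set
\[
X=\{s_ie_\eta\mid i<\mu,\ \eta:\mu\to\lambda\}
\]
has size at most $\sum_{i<\mu}\lambda^{|i+1|}=\lambda$, by the minimality of $\mu$.

If $\eta(i)\neq\nu(i)$, then $c=s_ie_\eta\in X$ and $s_ie_\nu$ differ at $1$. So the equation $s_ix=c$ holds for $e_\eta$ and fails for $e_\nu$. The elements $e_\eta$ therefore have $\lambda^\mu>\lambda$ pp-types over $X$, and Lemma \ref{lem:test} applies.
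\end{proof}

\begin{theorem}[{\cite[Theorem 3.15]{FHM}}]\label{thm:superstable}
A monoid $S$ is LO and weakly noetherian if and only if $\K$ is superstable.
\end{theorem}

\begin{proof}
If $S$ is LO and $\gamma(S)=\aleph_0$, then Lemma \ref{lem:count} gives stability in every $\lambda\geq2^\kappa$.

Conversely, suppose that $\K$ is superstable. Then it is stable in some $\lambda\geq\kappa$ of countable cofinality. By Lemma \ref{lem:notLO}, $S$ is LO. By Lemma \ref{lem:tree} and K\"onig's Theorem, $\lambda^{<\gamma(S)}=\lambda<\lambda^{\aleph_0}$. This forces $\gamma(S)=\aleph_0$.
\end{proof}

\subsection{Stability Spectrum}\label{sub:spectrum}

From $2^\kappa$ on, the upper and lower bounds match.

\begin{theorem}\label{thm:spectrum}
For every monoid $S$ and every $\lambda\geq 2^{\cardS+\aleph_0}$, the class $\K$ is stable in $\lambda$ if and only if $S$ is LO and $\lambda^{<\gamma(S)}=\lambda$.
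\end{theorem}

\begin{proof}
The two conditions are sufficient by Lemma \ref{lem:count}, and necessary by Lemmata \ref{lem:notLO} and \ref{lem:tree}.
\end{proof}

\begin{remark}
In \cite[Theorem 3.17]{FHM}, this equivalence is proved for LO monoids and $\lambda>\theta$, assuming that there is an infinite cardinal $\theta$ such that $\nu^\kappa\leq\mu$ whenever $\mu\geq\theta$ and $\nu<\mu$. Taking $\nu=2$ and $\mu=\theta$ shows that $\theta\geq2^\kappa$. Theorem \ref{thm:spectrum} therefore contains that result and shows that the assumption can be dropped, as asked in \cite[Question 3.20]{FHM}. Under GCH we have $2^\kappa=\kappa^+$, so it also contains \cite[Corollary 3.18]{FHM}.
\end{remark}

\section{Pure Injectivity}\label{sec:injectivity}

An act $A$ is \emph{pure injective} if homomorphisms $L\to A$ extend to $N$ whenever $L\leq_p N$. The criterion below is proved in \cite{FHM} by induction on cardinals along chains of independent squares. Lemma \ref{lem:small} lets us use Baer's original maximality argument \cite{Baer} instead.

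\begin{theorem}[{\cite[Theorem 4.6]{FHM}}]\label{thm:baer}
Suppose that $S$ is LO. Then an act $A$ is pure injective if and only if homomorphisms $L\to A$ extend to $N$ whenever $L\leq_p N$ and $|N|\leq\cardS+\aleph_0$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. Let $L\leq_p N$ be arbitrary and let $f:L\to A$ be a homomorphism. The union of a non-empty chain of pure subacts of $N$ is pure in $N$, because the finitely many constants of a system lie in one member of the chain. By Zorn's Lemma, there is a homomorphism $g:M\to A$ that is maximal among the extensions of $f$ to pure subacts of $N$.

Suppose that $a\in N\setminus M$, and take $B$ as in Lemma \ref{lem:small}. By Fact \ref{fact:purity}, there is $M_0\leq_p M$ of size at most $\kappa$ containing $B\cap M$, and it satisfies $M_0\leq_p M_0\cup B$. As $|M_0\cup B|\leq\kappa$, the hypothesis extends $g\upharpoonright M_0$ to a homomorphism $h:M_0\cup B\to A$. The domains of $g$ and $h$ intersect in $M_0$, so $g\cup h$ is a homomorphism on $M\cup B\leq_p N$. This contradicts the maximality of $g$. Hence $M=N$.
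\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{On pure quotients and pure subobjects}, Czechoslovak Math. J. 54(129) (2004), 623--636.

\bibitem{Baer} R. Baer, \emph{Abelian groups that are direct summands of every containing abelian group}, Bull. Amer. Math. Soc. 46 (1940), 800--806.

\bibitem{Bal} J. T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem{BKV} J. T. Baldwin, D. Kueker, and M. VanDieren, \emph{Upward stability transfer for tame abstract elementary classes}, Notre Dame J. Formal Logic 47 (2006), 291--298.

\bibitem{BM} J. Beard and M. Mazari-Armida, \emph{Stability in abstract classes via set theoretic techniques}, arXiv:2611.33530, 2026.

\bibitem{Cox} S. Cox, \emph{Kaplansky classes and stability}, arXiv:2608.00905, 2026.

\bibitem{CFKMR} S. Cox, J. Feigert, M. Kamsma, M. Mazari-Armida, and J. Rosick\'y, \emph{Cofibrant generation of pure monomorphisms in presheaf categories}, arXiv:2506.20278, 2025.

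\bibitem{FHM} J. Feigert, D. Herden, and M. Mazari-Armida, \emph{On the abstract elementary class of acts with pure embeddings}, arXiv:2608.12631, 2026.

\bibitem{FG} J. Fountain and V. Gould, \emph{Stability of the theory of existentially closed $S$-acts over a right coherent monoid $S$}, in: Advances in Algebra and Combinatorics, World Scientific, 2008.

\bibitem{KKM} M. Kilp, U. Knauer, and A. V. Mikhalev, \emph{Monoids, Acts and Categories}, De Gruyter Expositions in Mathematics 29, de Gruyter, 2000.

\bibitem{LRV} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Forking independence from the categorical point of view}, Adv. Math. 346 (2019), 719--772.

\bibitem{MR} M. Mazari-Armida and J. Rosick\'y, \emph{On the abstract elementary class of acts with embeddings}, arXiv:2505.08760, 2025.

\bibitem{Mu} T. G. Mustafin, \emph{Stability of the theory of polygons} (Russian), Trudy Inst. Mat. (Novosibirsk) 8 (1988), 92--108.

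\bibitem{Sh87} S. Shelah, \emph{Classification of nonelementary classes II. Abstract elementary classes}, in: Classification Theory (Chicago, 1985), Lecture Notes in Math. 1292, Springer, 1987, 419--497.

\bibitem{Sh90} S. Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem{Va} S. Vasey, \emph{Forking and superstability in tame AECs}, J. Symb. Log. 81 (2016), 357--383.

\end{thebibliography}

\end{document}
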